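\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{letterthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{lettercor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\modd}{mod}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}

\begin{document}

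\title[A short construction of $d$-abelian categories]{A short proof of the J\o rgensen--Sen construction of $d$-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a hereditary abelian category. J\o rgensen and Sen proved that the objects of $D^b(\cC)$ with homology in degrees $0,\ldots,m$ form a $(3m+1)$-abelian category, and they generalised this to $(n+2)$-angulated categories. We give a short proof of the general theorem, in which the existence of $d$-kernels and $d$-cokernels and both exactness axioms follow from one lemma on truncated complexes.

The proof does not need their hypothesis of closure under $n$-extensions, so the case of $n$-representation finite algebras follows at once. We also show that their converse theorem holds without assuming enough injectives or projectives.
\end{abstract}

\maketitle
\tableofcontents

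\section{Introduction}

Jasso's $d$-abelian categories \cite{Jas16} are analogues of abelian categories in which the basic exact sequences have $d+2$ terms. The standard examples are the $d$-cluster tilting subcategories of Iyama's higher Auslander--Reiten theory, see \cite[Thm.~3.16]{Jas16}. J\o rgensen and Sen \cite{JS25} found further examples among the following subcategories of derived categories, which Sen had considered for Dynkin quivers in \cite{Sen23}.

\begin{definition}
For an abelian category $\cC$ and an integer $m\geq 0$, put
\[
\cC[0,m]=\{\,X\in D^b(\cC)\mid H_j(X)=0\text{ unless }0\leq j\leq m\,\}.
\]
\end{definition}

The category $\cC$ is \emph{hereditary} if $\Ext^i_{\cC}$ vanishes for all $i\geq 2$. The purpose of this paper is to give a short proof of the next result, which is \cite[Thm.~A]{JS25}, and of its higher version.

\begin{letterthm}{A}\label{thm:A}
If $\cC$ is a hereditary abelian category, then $\cC[0,m]$ is $(3m+1)$-abelian for every $m\geq 0$.
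\end{letterthm}

The higher version takes place in an $(n+2)$-angulated category in the sense of \cite{GKO13}. We prove it in the following form.

\begin{letterthm}{B}\label{thm:B}
Let $n\geq 1$ and let $\cT$ be an $(n+2)$-angulated category with $n$-suspension $\Sigma$. Let $\fa\subseteq\cT$ be an additive subcategory with split idempotents, put $\fa_j=\Sigma^j\fa$ for $j\in\Zz$, and assume:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Hom(\fa_i,\fa_j)=0$ for $i>j$;
\item every object of $\cT$ is a finite direct sum of objects from the $\fa_j$.
\end{enumerate}
Then, for every $m\geq 0$, the category $\cT_{[0,m]}=\add(\fa_0,\ldots,\fa_m)$ is $d$-abelian, where $d=(n+2)(m+1)-2$.
\end{letterthm}

This contains \cite[Thm.~D]{JS25}, which assumes in addition that $\cT_{[0,m+1]}$ is closed under $n$-extensions and that $\Hom(\fa_i,\fa_j)=0$ for $j>i+1$. Since closure under $n$-extensions need not be verified, we obtain \cite[Thm.~C]{JS25} directly, without the argument in \cite[5.2--5.6]{JS25}.

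\begin{lettercor}{C}\label{cor:C}
Let $A$ be a finite dimensional algebra of global dimension at most $n$ with an $n$-cluster tilting module $M$. Then $\add\bigoplus_{j=0}^m M[jn]\subseteq D^b(\modd A)$ is $d$-abelian, where $d=(n+2)(m+1)-2$.
\end{lettercor}

We describe what is taken from \cite{JS25} and what is different. As there, we complete a morphism $f$ to an $(n+2)$-angle, extend the angle to an infinite complex $X$, and truncate. The difficulty is to prove that the result is $d$-exact when $f$ is monic or epic. J\o rgensen and Sen choose an angle with controlled terms, construct a contracting homotopy on one part of it, and use matrix calculations to split the angle into two angles \cite[3.8--3.12]{JS25}.

We keep their idea that a vanishing connecting morphism yields a contraction, but we apply it once, to the subcomplex $X_{>m}$ discarded by the truncation. If a differential of $X_{>m}$ vanishes, then $X_{>m}$ is contractible up to that point, and the long exact cohomology sequence shows that discarding it does not affect exactness before that point. This is Lemma~\ref{lem:key}. One differential vanishes for trivial reasons, and this gives a $d$-kernel of $f$. A later one vanishes when $f$ is monic, and this gives $d$-exactness. Any angle on $f$ will do, and no angle has to be split.

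Finally, a small change to the proof of \cite[Thm.~A$'$]{JS25} removes the assumption of enough injectives or projectives from the converse of Theorem~\ref{thm:A}.

\begin{letterthm}{A$'$}\label{thm:converse}
Let $\cC$ be an abelian category. If $\cC[0,m]$ is $(3m+1)$-abelian for some $m\geq 1$, then $\cC$ is hereditary.
\end{letterthm}

Section~\ref{sec:prelim} fixes the terminology. Theorems~\ref{thm:A} and~\ref{thm:B} and Corollary~\ref{cor:C} are proved in Section~\ref{sec:construction}, and Theorem~\ref{thm:converse} in Section~\ref{sec:converse}. No result of \cite{JS25} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

Subcategories are full and closed under isomorphisms, and $\add$ denotes closure under finite direct sums and direct summands. A complex $X$ in an additive category has differentials $\partial^i\colon X^i\to X^{i+1}$. We say that $\Hom(U,X)$ or $\Hom(X,U)$ is \emph{exact at $i$} if it is exact at the term coming from $X^i$.

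\subsection{$(n+2)$-angulated categories}

We need only one property of an $(n+2)$-angulated category $\cT$ with $n$-suspension $\Sigma$. Every morphism $f\colon X^0\to X^1$ is the differential $\partial^0$ of a complex $(X^i)_{i\in\Zz}$ such that
\begin{equation}\label{eq:periodic}
\begin{gathered}
X^{i+n+2}=\Sigma X^i\quad\text{and}\quad\partial^{i+n+2}=\Sigma\partial^i\quad\text{for all }i,\\
\Hom(W,X)\text{ and }\Hom(X,W)\text{ are exact for all }W\in\cT.
\end{gathered}
\end{equation}
It is obtained by completing $f$ to an $(n+2)$-angle and splicing the suspensions of that angle; see \cite[Def.~2.1, Rem.~2.2(c) and Prop.~2.5(a)]{GKO13}. For $n=1$, this is the usual long exact sequence of a triangle.

\subsection{$d$-abelian categories}

\begin{definition}[{\cite[Defs.~2.2, 2.4 and 3.1]{Jas16}}]
Let $\cM$ be an additive category, let $d\geq 1$, and let $P$ be a complex $P^0\to\cdots\to P^{d+1}$ in $\cM$, extended by zeros.
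\begin{itemize}
\item If $\Hom(U,P)$ is exact at $0,\ldots,d$ for all $U\in\cM$, then $(\partial^0,\ldots,\partial^{d-1})$ is a \emph{$d$-kernel} of $\partial^d$.
\item If $\Hom(P,U)$ is exact at $1,\ldots,d+1$ for all $U\in\cM$, then $(\partial^1,\ldots,\partial^d)$ is a \emph{$d$-cokernel} of $\partial^0$.
\end{itemize}
If both conditions hold, then $P$ is \emph{$d$-exact}. The category $\cM$ is \emph{$d$-abelian} if it satisfies the following axioms.
\begin{enumerate}[leftmargin=4em]
\item[(A0)] Idempotents split.
\item[(A1)] Each morphism has a $d$-kernel and a $d$-cokernel.
\item[(A2)] A monomorphism followed by any of its $d$-cokernels is $d$-exact.
\item[(A2$^{\op}$)] An epimorphism preceded by any of its $d$-kernels is $d$-exact.
\end{enumerate}
\end{definition}

The next lemma is the classical comparison argument for projective resolutions; compare \cite[Lem.~2.1]{Jas16}.

\begin{lemma}\label{lem:comparison}
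Let $P$ be a complex in an additive category with $P^i=0$ for $i>r$, such that each $\Hom(P^j,P)$ is exact at all $i<r$. If $\varphi\colon P\to P$ is a chain map and $\varphi^r$ factors through $\partial^{r-1}$, then $\varphi$ is null homotopic.
\end{lemma}

\begin{proof}
Put $h^i=0$ for $i>r$ and choose $h^r$ with $\varphi^r=\partial^{r-1}h^r$. If $i<r$ and $\varphi^{i+1}=\partial^ih^{i+1}+h^{i+2}\partial^{i+1}$, then
\[
\partial^i(\varphi^i-h^{i+1}\partial^i)=(\varphi^{i+1}-\partial^ih^{i+1})\partial^i=0.
\]
Hence $\varphi^i-h^{i+1}\partial^i=\partial^{i-1}h^i$ for some $h^i\colon P^i\to P^{i-1}$. Continue by descending induction.
\end{proof}

\begin{remark}\label{rem:one}
As is well known, it suffices to check (A2$^{\op}$) for one $d$-kernel of each epimorphism, and dually for (A2). Indeed, let $P$ and $Q$ be the complexes given by two $d$-kernels of the same morphism. By the $d$-kernel property, the identities in degrees $d$ and $d+1$ extend to chain maps $u\colon P\to Q$ and $v\colon Q\to P$. By Lemma~\ref{lem:comparison} with $r=d+1$, the maps $1-vu$ and $1-uv$ are null homotopic. So $\Hom(P,U)$ and $\Hom(Q,U)$ have isomorphic cohomology for every $U$.
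\end{remark}

\section{Construction of the $d$-abelian categories}\label{sec:construction}

\subsection{Two-sided truncation}

\begin{setup}\label{setup}
Let $\cT$ be an additive category, let $(\fa_j)_{j\in\Zz}$ be additive subcategories with split idempotents which satisfy (a) and (b) of Theorem~\ref{thm:B}, and let $m\geq 0$. For an interval $I\subseteq\Zz$, put $\cT_I=\add(\fa_j\mid j\in I)$. Subscripts such as ${>}\,m$ and ${\leq}\,m$ denote the corresponding unbounded intervals. By (a),
\begin{equation}\label{eq:orth}
\Hom(\cT_{>s},\cT_{\leq s})=0\qquad\text{for all }s\in\Zz.
\end{equation}
\end{setup}

For each object $X$, fix a finite decomposition $X=\bigoplus_jX_j$ with $X_j\in\fa_j$. By (a), morphisms are triangular matrices. Put $X_I=\bigoplus_{j\in I}X_j$, and for a morphism $f\colon X\to X'$ let $f_I\colon X_I\to X'_I$ be the corresponding diagonal block. Diagonal blocks of triangular matrices multiply, so
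\[
(-)_I\colon\cT\longrightarrow\cT_I
\]
is an additive functor. We apply it to complexes term by term.

This functor is the identity on $\cT_I$. Indeed, let $X\in\cT_I$ and $j\notin I$. Then $j$ lies above or below all of $I$, so by \eqref{eq:orth} one of the canonical maps $X_j\to X\to X_j$ is zero, and hence $X_j=0$.

\begin{lemma}\label{lem:idem}
Idempotents split in $\cT_I$.
\end{lemma}

\begin{proof}
We use the standard formula for conjugating two idempotents. Let $e$ be an idempotent endomorphism of an object of $\cT_I$, and let $e'$ be the diagonal part of its matrix. The diagonal entries are idempotents in the categories $\fa_j$ with $j\in I$, so $e'$ is an idempotent which splits in $\cT_I$. The triangular matrix
\[
u=ee'+(1-e)(1-e')
\]
has identities on its diagonal, so it is invertible. Since $eu=ee'=ue'$, the idempotent $e=ue'u^{-1}$ splits too.
\end{proof}

\begin{lemma}\label{lem:key}
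Let $X$ be a complex in $\cT$ such that $\Hom(W,X)$ and $\Hom(X,W)$ are exact for all $W\in\cT$. Put $Y=X_{[0,m]}$, and let $U\in\cT_{[0,m]}$ and $r\in\Zz$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Hom(W,\partial_X^r)=0$ for all $W\in\cT_{>m}$, then $\Hom(U,Y)$ is exact at all $i<r$.
\item If $\Hom(\partial_X^r,W)=0$ for all $W\in\cT_{<0}$, then $\Hom(Y,U)$ is exact at all $i>r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $K=X_{>m}$. By \eqref{eq:orth}, this is a subcomplex of $X$, and we have a termwise split exact sequence of complexes
\begin{equation}\label{eq:ses}
0\longrightarrow K\longrightarrow X\longrightarrow X_{\leq m}\longrightarrow 0.
\end{equation}
For $W\in\cT_{>m}$, equation \eqref{eq:orth} gives $\Hom(W,K)=\Hom(W,X)$. This complex is exact and its $r$th differential is zero. Taking $W=K^r$ shows that $\partial_K^r=0$ and that the identity of $K^r$ factors through $\partial_K^{r-1}$. As every $K^j$ lies in $\cT_{>m}$, Lemma~\ref{lem:comparison} applies to the identity of
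\[
\cdots\longrightarrow K^{r-2}\longrightarrow K^{r-1}\longrightarrow K^r\longrightarrow 0.
\]
So this complex is contractible, and $\Hom(U,K)$ is exact at all $i\leq r$.

Now apply $\Hom(U,-)$ to \eqref{eq:ses}. Since $\Hom(U,X)$ is exact, the long exact cohomology sequence gives
\[
H^i\Hom(U,X_{\leq m})\cong H^{i+1}\Hom(U,K)=0\qquad\text{for }i<r.
\]
Finally, $Y$ is a subcomplex of $X_{\leq m}$ with quotient $X_{<0}$, and $\Hom(U,X_{<0})=0$ by \eqref{eq:orth}. Hence $\Hom(U,Y)=\Hom(U,X_{\leq m})$.

(ii) The category $\cT^{\op}$ with the subcategories $(\fa_{m-j})_{j\in\Zz}$ also satisfies Set-up~\ref{setup}. This reindexing preserves $\cT_{[0,m]}$ and exchanges $\cT_{>m}$ with $\cT_{<0}$. Part (i) gives exactness at the terms preceding the source of the chosen differential, so in $\cT^{\op}$ it gives exactness at the terms following its target $X^{r+1}$.
\end{proof}

\subsection{The $(n+2)$-angulated case}

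\begin{proof}[Proof of Theorem~\ref{thm:B}]
Each $\fa_j=\Sigma^j\fa$ has split idempotents, so Set-up~\ref{setup} applies. Axiom (A0) is Lemma~\ref{lem:idem}.

Let $f\colon X^0\to X^1$ be a morphism in $\cT_{[0,m]}$. Extend it to a complex $X$ as in \eqref{eq:periodic}, write $\partial^i$ for the differentials of $X$, and put $Y=X_{[0,m]}$. Since $d+2=(n+2)(m+1)$, we have
\[
X^{d+2}=\Sigma^{m+1}X^0\in\cT_{>m},\qquad X^{-d-1}=\Sigma^{-m-1}X^1\in\cT_{<0}.
\]
Hence $Y^{d+2}=Y^{-d-1}=0$, and $Y$ contains the segment
\[
0\to Y^{-d}\to\cdots\to Y^{-1}\to Y^0\xrightarrow{\ f\ }Y^1\to Y^2\to\cdots\to Y^{d+1}\to 0.
\]
In what follows, $U$ is an arbitrary object of $\cT_{[0,m]}$.

\smallskip\noindent
\emph{Axiom} (A1). Since $\Hom(\cT_{>m},X^1)=0$, Lemma~\ref{lem:key}(i) applies with $r=1$. So $\Hom(U,Y)$ is exact at all $i\leq 0$, and $Y^{-d}\to\cdots\to Y^0$ is a $d$-kernel of $f$.

Since $\Hom(X^0,\cT_{<0})=0$, Lemma~\ref{lem:key}(ii) applies with $r=-1$. So $\Hom(Y,U)$ is exact at all $i\geq 1$, and $Y^1\to\cdots\to Y^{d+1}$ is a $d$-cokernel of $f$.

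\smallskip\noindent
\emph{Axiom} (A2). Suppose that $f$ is monic in $\cT_{[0,m]}$. Since $\Hom(\cT_{>m},X^0)=0$, the map $\Hom(W,f)$ is injective for all $W\in\cT_{\geq 0}$. Applying $\Sigma^{m+1}$, which sends $f$ to $\partial^{d+2}$, shows that $\Hom(W,\partial^{d+2})$ is injective for all $W\in\cT_{>m}$. As $\partial^{d+2}\partial^{d+1}=0$, we get $\Hom(W,\partial^{d+1})=0$ for these $W$.

By Lemma~\ref{lem:key}(i) with $r=d+1$, the complex $\Hom(U,Y)$ is exact at all $i\leq d$. Together with (A1) and the injectivity of $\Hom(U,f)$, this shows that $Y^0\to\cdots\to Y^{d+1}$ is $d$-exact. By Remark~\ref{rem:one}, this proves (A2).

\smallskip\noindent
\emph{Axiom} (A2$^{\op}$). This is dual. If $f$ is epic in $\cT_{[0,m]}$, then $\Hom(f,W)$ is injective for all $W\in\cT_{\leq m}$. Applying $\Sigma^{-m-1}$ shows that $\Hom(\partial^{-d-2},W)$ is injective for all $W\in\cT_{<0}$, so $\Hom(\partial^{-d-1},W)=0$ for these $W$. By Lemma~\ref{lem:key}(ii), the complex $\Hom(Y,U)$ is exact at all $i>-d$. Hence $Y^{-d}\to\cdots\to Y^1$ is $d$-exact, and Remark~\ref{rem:one} finishes the proof.
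\end{proof}

\subsection{Hereditary categories and $n$-representation finite algebras}

In both cases, condition (a) of Theorem~\ref{thm:B} is the vanishing of negative Ext groups, and $\fa$ has split idempotents because it is closed under direct summands in an abelian category.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $n=1$, $\cT=D^b(\cC)$ and $\fa=\cC$. Since $\cC$ is hereditary, every $X\in D^b(\cC)$ is isomorphic to $\bigoplus_j\Sigma^jH_j(X)$ by \cite[Cor.~13.1.20]{KS06}. This gives (b) and shows that $\cT_{[0,m]}=\cC[0,m]$. Theorem~\ref{thm:B} applies with $d=3(m+1)-2=3m+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The category $\cT=\add(M[jn]\mid j\in\Zz)$ is $n$-cluster tilting in $D^b(\modd A)$ by \cite[Thm.~1.21]{Iya11}. It is stable under $[\pm n]$, so it is $(n+2)$-angulated with $n$-suspension $[n]$ by \cite[Thm.~1]{GKO13}. Take $\fa=\add M$. Condition (b) holds because $D^b(\modd A)$ is a Krull--Schmidt category, so Theorem~\ref{thm:B} applies.
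\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:B} uses the angulation only through \eqref{eq:periodic}. It is therefore valid for pre-$(n+2)$-angulated categories as well.
\end{remark}

\section{The hereditary hypothesis is necessary}\label{sec:converse}

The following argument is that of \cite[Props.~4.2 and 4.3]{JS25}, with one change. Where they embed an object $K$ into an injective, we use the embedding of $K$ supplied by the $2$-extension under consideration.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Every element of $\Ext^i_{\cC}$ with $i\geq 2$ is a Yoneda product of $1$-extensions, so it suffices to show that each $\xi\in\Ext^2_{\cC}(C,C')$ is zero. Write $\xi=(\Sigma\gamma)\delta$, where $\gamma\colon K\to\Sigma C'$ is a morphism and
\[
K\xrightarrow{\ \iota\ }B\longrightarrow C\xrightarrow{\ \delta\ }\Sigma K
\]
is the triangle of a short exact sequence in $\cC$. Since $\Hom(\cC[0,m],\Sigma^{-1}C)=0$, the morphism $\iota$ is monic in $\cC[0,m]$. Hence so is $f=\binom{\iota}{\gamma}$, which lies in $\cC[0,m]$ because $m\geq 1$. Complete it to a triangle
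\[
K\xrightarrow{\ f\ }B\oplus\Sigma C'\longrightarrow Z\xrightarrow{\ w\ }\Sigma K.
\]
Then $Z\in\cC[0,1]$. Let $X$ be the complex \eqref{eq:periodic} given by this triangle, and put $Y=\tau_{\leq m}X$, where $\tau_{\leq m}$ is the standard truncation to homological degrees at most $m$.

We have $Y^i\in\cC[0,m]$ for $i\geq 0$ and $Y^{3m+3}=\tau_{\leq m}\Sigma^{m+1}K=0$. By adjunction, $\Hom(Y,U)\cong\Hom(X,U)$ is exact for all $U\in\cC[0,m]$. Thus $Y^0\to\cdots\to Y^{3m+2}$ consists of $f$ followed by a $(3m+1)$-cokernel, and it is $(3m+1)$-exact by (A2). In degrees $3m-1$, $3m$ and $3m+1$, it reads
\[
\Sigma^{m-1}Z\xrightarrow{\ \Sigma^{m-1}w\ }\Sigma^mK\xrightarrow{\ \Sigma^m\iota\ }\Sigma^mB.
\]
The morphism $\Sigma^{m-1}\delta\colon\Sigma^{m-1}C\to\Sigma^mK$ lies in $\cC[0,m]$ and is killed by $\Sigma^m\iota$, so it factors through $\Sigma^{m-1}w$. Hence $\delta$ factors through $w$, and therefore $(\Sigma f)\delta=0$. The second component of this equation is $\xi=0$.
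\end{proof}

\end{document}
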